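\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\act}[1]{\langle #1\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
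\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\argmin}{argmin}

\title{Convergence without Descent: Stochastic Inertial PALM and Subgradient Methods for Nonconvex and Nonsmooth Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence proofs for proximal alternating methods on semi-algebraic problems rest on a sufficient decrease inequality. We prove a convergence theorem that needs no such inequality. It applies to the inertial Proximal Alternating Linearized Minimization (iPALM) method with sampled gradients, and to the stochastic proximal subgradient method with or without inertia. For step-sizes of order $k^{-\gamma}$ with any $\gamma\in(1/2,1]$, and locally bounded noise, their bounded sequences converge almost surely to a single generalized critical point. No weak convexity, genericity or variance reduction is required, and the range of $\gamma$ is optimal. The same tools show that alternating projections between two arbitrary closed semi-algebraic sets converge when started near a common point.
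\end{abstract}

\section{Introduction}

Large models in imaging and learning are fitted by cheap first-order steps, and their objective functions are seldom convex or smooth. A basic question about such a method is whether its iterates settle at one point. Many of these models have the form
\begin{equation}\label{Model}
\min_{x=(x_1,\dots,x_m)}F(x):=H(x)+\sum_{i=1}^m f_i(x_i),
\end{equation}
where each $f_i$ has a simple proximal mapping and $H$ couples the blocks.

Two examples are worth keeping in mind. In sparse matrix factorization and dictionary learning, $H$ is a smooth data term and the $f_i$ encode sparsity or other constraints. In the training of a network with ReLU activations, $H$ itself is nonsmooth. In both, the critical points are typically not isolated, and $H$ is a sum of so many terms that its derivatives are estimated from samples.

For smooth $H$ and exact gradients there is a well-established theory. In \cite{ABS,BST}, convergence of the whole sequence is deduced from a sufficient decrease inequality, a subgradient bound and the Kurdyka--\L ojasiewicz (KL) property. In \cite{PS}, Pock and Sabach added inertia to the PALM method of \cite{BST}. Their iPALM method does not decrease $F$, and they recovered sufficient decrease for an auxiliary function. They closed by asking for a more general theory, since their best performing parameters fall outside this argument.

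The dependence on sufficient decrease is the main limitation of the approach, and it shows in three familiar situations.

First, the gradients may be sampled. Stationarity in expectation for block stochastic methods was studied in \cite{XY}, and the KL analyses of stochastic PALM and iPALM in \cite{Driggs,HS} use variance reduction. Without it, convergence of the iterates is known for smooth objectives \cite{Tadic,DK,QMM}, and for a normal map variant of the proximal method \cite{MQ}. With noise that does not vanish and step-sizes $k^{-\gamma}$, these results need at least $\gamma>2/3$. Convex problems need only $\gamma>1/2$.

Second, $H$ may be nonsmooth. In \cite{DDKL} it is proved that all cluster points of the stochastic subgradient method on a tame function are critical. The sequence converges after a generic linear perturbation of the objective \cite{DDJ}, although the limit need not be a local minimizer \cite{Li}. Without tameness it can fail to converge \cite{RZ}. For a given semi-algebraic function, the strongest result we know is that of Lai and Song \cite{LS}. They used Lipschitz stratifications to prove convergence of the noiseless method with step-sizes of order $1/k$.

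Third, the step-size may equal its critical value, as in the dynamic rule of \cite{PS}. On feasibility problems that rule reduces to alternating projections. For general semi-algebraic sets, \cite{DIL} gives subsequential convergence. Convergence of the whole sequence is proved in \cite{NR} under an additional regularity hypothesis, and it fails for general compact sets \cite{BN}.

In this paper we prove convergence in all three situations. Theorems~\ref{T:iPALM} and~\ref{T:Subgradient} cover stochastic iPALM and the stochastic proximal subgradient method for every $\gamma\in(1/2,1]$. To our knowledge the range $\gamma\in(1/2,2/3]$ is new even for stochastic gradient descent on a polynomial. Theorem~\ref{T:AP} covers alternating projections near a common point, with no regularity hypothesis.

The main tool is a substitute for the function $\norm{x-p}^2$ of convex analysis. It has a Lipschitz gradient that is tangent to the strata of the objective, so it does not detect, to first order, the oscillations of an algorithm across them. Functions of this kind were built for finite families of subspaces by Kirchheim, Kopeck\'a and M\"uller \cite{KKM1,KKM2}, in order to study products of projections. See also \cite{DL} for stratified sets. We construct them for arbitrary definable families, with uniform constants. An induction on the dimension then shows that the objective values are monotone up to a step-size times a logarithm, and an argument in the manner of Opial \cite{Opial} finishes the proof.

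Section~\ref{Sec:Problem} describes the problem and the algorithm. Section~\ref{Sec:Prelim} collects the results we quote and states an abstract convergence theorem. Section~\ref{Sec:Analysis} proves that theorem and applies it to iPALM. Section~\ref{Sec:Appl} treats subgradient and projection methods.

\section{Problem Formulation and Algorithm}\label{Sec:Problem}

We fix a polynomially bounded o-minimal structure on the real field \cite{vdDM}, and call its sets and functions \emph{definable}. A set or function is \emph{locally definable} if its restriction to every closed ball is definable. The reader may take both terms to mean semi-algebraic. With the structure of globally subanalytic sets, all real analytic functions on $\rr^n$ are locally definable as well.

We consider \eqref{Model} on $\rr^n=\rr^{n_1}\times\dots\times\rr^{n_m}$.

\begin{assumption}\label{A}
\begin{itemize}
\item[(i)] Each $f_i:\rr^{n_i}\to(-\infty,\infty]$ is proper and bounded below, has a closed domain, and is Lipschitz on bounded subsets of its domain.
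\item[(ii)] $H$ is differentiable and $\nabla H$ is Lipschitz on bounded sets.
\item[(iii)] $H,f_1,\dots,f_m$ are locally definable.
\end{itemize}
\end{assumption}

Write $\prox^f_\tau(y)=\argmin_x\{f(x)+\frac\tau2\norm{x-y}^2\}$. The algorithm is that of \cite{PS}, with an error $\zeta_i^k$ in each partial gradient.

\begin{center}\fbox{\parbox{0.94\textwidth}{
\textbf{Stochastic iPALM}\\
Start from $x^0,x^1\in\rr^n$. For $k=1,2,\dots$ and, in turn, $i=1,\dots,m$, compute
\begin{align*}
y_i^k&=x_i^k+\alpha_i(x_i^k-x_i^{k-1}),\\
z^{k,i}&=\big(x_1^{k+1},\dots,x_{i-1}^{k+1},\ x_i^k+\beta_i^k(x_i^k-x_i^{k-1}),\ x_{i+1}^k,\dots,x_m^k\big),\\
x_i^{k+1}&\in\prox^{f_i}_{\tau_i^k}\Big(y_i^k-\frac1{\tau_i^k}\big(\nabla_{x_i}H(z^{k,i})+\zeta_i^k\big)\Big).
\end{align*}}}
\end{center}

All choices are measurable and depend only on the information available when they are made.

\begin{assumption}\label{B}
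\begin{itemize}
\item[(i)] $\tau_i^k=c_i/s_k$, where $c_i>0$ and the deterministic sequence $s_k$ satisfies
\begin{equation}\label{Steps}
0<\inf_k k^\gamma s_k\le\sup_k k^\gamma s_k<\infty\qquad\text{for some }\gamma\in(1/2,1].
\end{equation}
\item[(ii)] $\beta_i^k\in[0,1]$ and $\alpha_i\in[0,1/2)$. If $\dom f_i$ is convex, any $\alpha_i\in[0,1)$ is allowed.
\item[(iii)] Given everything that precedes its use, $\zeta_i^k$ has mean zero. Moreover $\norm{\zeta_i^k}\le\chi(\norm{z^{k,i}})$ for a fixed nondecreasing function $\chi$.
\end{itemize}
\end{assumption}

Assumption~\ref{A} allows indicator functions of arbitrary nonempty closed semi-algebraic sets. It holds for the three models tested in \cite{PS}: sparse non-negative matrix factorization, blind deconvolution and the convolutional LASSO. Assumption~\ref{B}(iii) holds for mini-batches of any size drawn independently from a finite sum.

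\section{Mathematical Preliminaries and Proof Methodology}\label{Sec:Prelim}

We use the standard properties of definable sets freely \cite{vdDM}: partition into $C^1$ manifolds, definable choice, the monotonicity theorem, and uniform bounds on the number of components in a definable family. The limiting and Clarke subdifferentials are denoted by $\partial$ and $\partial_C$.

We quote four further results. The first is the existence of Lipschitz stratifications. These were introduced by Mostowski \cite{Mos}, and their description by vector fields is due to Parusi\'nski \cite{Par}. For the definable version, uniform in families, see \cite{NV} and also \cite{HY}.

\begin{proposition}\label{P:Strat}
Let $Q\subset\rr^d$ be a closed ball, and let $A_t^1,\dots,A_t^r$ be definable families of subsets of $Q$, with $t$ in a compact definable set. There are a constant $C$ and definable families of closed sets $\emptyset=Y_t^{-1}\subset Y_t^0\subset\dots\subset Y_t^d=Q$ such that the following hold for every $t$.
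\begin{itemize}
\item[(i)] $Y_t^j\setminus Y_t^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. Its components are called strata, and each $A_t^i$ is a union of strata.
\item[(ii)] Call a vector field tangent if at each point it is tangent to the stratum through that point. If $Z$ is compact and $Y_t^{j-1}\subset Z\subset Y_t^j$, every tangent field on $Z$ that is $L$-Lipschitz and bounded by $L$ extends to a $CL$-Lipschitz tangent field on $Q$.
\end{itemize}
\end{proposition}

\begin{proposition}[\cite{KP}]\label{P:Arcs}
For every definable family of subsets of $\rr^d$ there is a constant $C$ with the following property. Each member is a disjoint union of at most $C$ sets, in each of which any two points $y,y'$ are joined by an arc of length at most $C\norm{y-y'}$.
\end{proposition}

The third consists of a case of Whitney's extension theorem and the existence of a regularized distance, which we square.

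\begin{proposition}[{\cite[Chapter VI]{Stein}}]\label{P:Whitney}
Let $Z$ be a nonempty subset of a ball $Q\subset\rr^d$. The following hold with $C$ depending only on $Q$.
\begin{itemize}
\item[(i)] Let $\nu:Z\to\rr^d$ be $L$-Lipschitz and bounded by $L$, with $|\act{\nu(y),y'-y}|\le L\norm{y'-y}^2$ for $y,y'\in Z$. There is a function $\eta$ on $\rr^d$ with $CL$-Lipschitz gradient such that $\eta=0$ and $\nabla\eta=\nu$ on $Z$.
\item[(ii)] There is a function $\psi$ on $\rr^d$ with $C$-Lipschitz gradient such that $\dist(\cdot,Z)^2\le\psi\le C\dist(\cdot,Z)^2$.
\end{itemize}
\end{proposition}

The fourth is the finiteness principle of Fefferman and Shvartsman.

\begin{proposition}[\cite{FS}]\label{P:FS}
Let $\Gamma$ assign a nonempty compact convex subset of $\rr^n$ to each point of a metric space. If the restriction of $\Gamma$ to every set of at most $2^n$ points has an $L$-Lipschitz selection, then $\Gamma$ has a $CL$-Lipschitz selection, where $C$ depends only on $n$.
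\end{proposition}

We also need an elementary consequence of polynomial boundedness, proved in Appendix~A.

\begin{lemma}\label{L:OneVar}
Let $\varphi_t$ be a definable family of real functions on subsets of $\rr$, and let $\delta>0$. There is $C$ such that, for every $t$ and every bounded interval $I\subset\dom\varphi_t$ of length $|I|>0$, the inequality $|\varphi_t'|\le C|\varphi_t|/|I|$ holds on $I$ outside a set of measure at most $\delta|I|$.
\end{lemma}

\subsection{Convergence Proof Methodology}

Let $X\subset\rr^n$ be nonempty, compact and definable, and let $F:X\to\rr$ be definable and Lipschitz. Let $\cS$ be a finite partition of $X$ into definable $C^1$ manifolds on which $F$ is $C^1$. Denote by $T_x$ the tangent space at $x$ of the manifold containing $x$, and by $\nabla_{\cS}F(x)\in T_x$ the gradient along it. Put
\[
\partial_{\cS}F(x)=\nabla_{\cS}F(x)+T_x^\perp .
\]
This set contains every Fr\'echet subgradient of $F$ at $x$, as one sees by differentiating along curves in the manifold.

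\begin{theorem}\label{T:Abstract}
Let $s_k$ satisfy \eqref{Steps}. Let $u^k$ be adapted to a filtration $(\cF_k)$. Let $\zeta^k$ be $\cF_{k+1}$-measurable and bounded by a deterministic constant, with $\mathbb E[\zeta^k\mid\cF_k]=0$. Then the following holds outside a null set. Suppose that there are sequences $x^k\in X$ and $g^k$ such that, for large $k$,
\begin{itemize}
\item[\rm(C1)] $g^k\in\partial_{\cS}F(x^k)$ and $g^k=O(1)$;
\item[\rm(C2)] $x^k-u^k=O(s_k)$;
\item[\rm(C3)] $u^{k+1}=u^k-s_k(g^k+\zeta^k)+O(s_k^2)$.
\end{itemize}
Then $x^k$ converges to a point $x^*$, and $0$ lies in the convex hull of the cluster points of $g^k$. Moreover,
\begin{equation}\label{Rates}
\sum_k s_k|F(x^k)-F(x^*)|<\infty,\qquad F(x^k)-F(x^*)=o\Big(\frac1{s_1+\dots+s_k}\Big).
\end{equation}
\end{theorem}

The conditions say nothing about the values of $F$. The implied constants may be random, and $x^k$ and $g^k$ may depend on $\zeta^k$. This last freedom is what admits proximal steps.

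\section{Convergence Analysis}\label{Sec:Analysis}

We first prove Theorem~\ref{T:Abstract}. By taking a countable union of null sets, we may fix an integer $R\ge1$ that bounds the norms of the points of $X$, of $u^k$, $g^k$ and $\zeta^k$, and the implied constants in (C2) and (C3). Let $B_R$ be the closed ball of radius $R$ about $0$, and write
\[
\cG=\{(x,g):x\in X,\ g\in\partial_{\cS}F(x),\ \norm g\le R\},\qquad F_v=F-\act{v,\cdot},\qquad\sigma_k=k^{-\gamma}\log k.
\]
Fix an integer $R_1\ge2R\sqrt n$ such that $|F_v|\le R_1-1$ on $X$ whenever $\norm v\le2R\sqrt n$. The letter $C$ denotes deterministic constants that may change from line to line. All indices are large enough for $\sigma_k$ to be decreasing and at least $2/k$.

\subsection{Test Functions}

\begin{proposition}\label{P:Test}
Let $Q$ and $A_t^i$ be as in Proposition~\ref{P:Strat}. There is $C$ such that, for every $t$, every $p\in Q$ and every $1$-Lipschitz field $W$ on $\rr^d$, there is a function $\phi$ on $\rr^d$ with
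\begin{equation}\label{Test}
\Lip(\nabla\phi)\le C,\quad\phi(p)=0,\quad\nabla\phi(p)=W(p),\quad\phi(y)\ge\act{W(p),y-p}+\norm{y-p}^2,
\end{equation}
and such that, at each $y\in A_t^i$, the vector $\nabla\phi(y)-W(y)$ is tangent to a $C^1$ manifold through $y$ contained in $A_t^i$.
\end{proposition}

\begin{proof}
Add $\{p\}$ to the list of sets, treat $p$ as a parameter, and apply Proposition~\ref{P:Strat}. Then $p\in Y^0$. Tangent fields vanish at $p$, so their Lipschitz constants control their size. Let $P_y$ be the orthogonal projection onto the tangent space of the stratum through $y$.

\emph{Step 1.} We claim that if $U$ is $L$-Lipschitz on $Q$ and tangent on $Y^{j-1}$, then its normal part $\nu(y)=(I-P_y)U(y)$ is $CL$-Lipschitz on $Y^j$.

For $j=0$ we have $\nu=U$. Let $j\ge1$. Subtracting a tangent extension of $U|_{Y^{j-1}}$ does not change $\nu$. We may thus assume that $U$ is $CL$-Lipschitz and vanishes on $Y^{j-1}$. Then $\norm{U(y)}\le CLr(y)$, where $r(y)=\dist(y,Y^{j-1})$. This settles pairs with a point in $Y^{j-1}$.

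Let $y,y'\in Y^j\setminus Y^{j-1}$, and let $e$ be a unit tangent vector at $y$. The field equal to $0$ on $Y^{j-1}$ and to $r(y)e$ at $y$ is tangent and $1$-Lipschitz. Evaluating its tangent extension at $y'$ gives $\norm{(I-P_{y'})e}\le C\norm{y-y'}/r(y)$. The two tangent spaces have the same dimension, so $\norm{P_y-P_{y'}}\le C\norm{y-y'}/r(y)$. The claim follows from
\[
\nu(y)-\nu(y')=(P_{y'}-P_y)U(y)+(I-P_{y'})(U(y)-U(y')).
\]

\emph{Step 2.} Split each $Y^j\setminus Y^{j-1}$ into pieces by Proposition~\ref{P:Arcs}. List the pieces by increasing $j$, starting with $\{p\}$. Their number is at most a constant $M$. We begin with
\[
\phi(y)=\act{W(p),y-p}+M\norm{y-p}^2
\]
and correct it on one piece at a time.

Suppose that $\nabla\phi$ is $C$-Lipschitz and that $\nabla\phi-W$ is tangent on the union $Z$ of the pieces already treated. This holds initially with $Z=\{p\}$. Let $Z'\subset Y^j\setminus Y^{j-1}$ be the next piece, so that $Y^{j-1}\subset Z\subset Y^j$. The normal part $\nu$ of $\nabla\phi-W$ vanishes on $Z$ and, by Step 1, is $C$-Lipschitz on $Y^j$. We have
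\[
|\act{\nu(y),y'-y}|\le C\norm{y'-y}^2\qquad(y,y'\in Z\cup Z').
\]
Indeed, if one of the points lies in $Z$, then $\norm{\nu(y)}\le C\norm{y'-y}$. Otherwise join them in $Z'$ by an arc $c$ of length at most $C\norm{y'-y}$. Since $\nu(c)\perp\dot c$ almost everywhere,
\[
\act{\nu(y),y'-y}=\int\act{\nu(y)-\nu(c),\dot c},
\]
and the bound follows.

Take $\eta$ and $\psi$ from Proposition~\ref{P:Whitney} for the set $Z\cup Z'$. Since $\eta$ vanishes on this set and $\nabla\eta(p)=0$,
\[
|\eta(y)|\le C\norm{y-p}\dist(y,Z\cup Z')\le\norm{y-p}^2+C'\psi(y).
\]
Replace $\phi$ by $\phi-\eta+C'\psi$. Its values and gradients on $Z$ are unchanged, and $\nabla\phi-W$ is now tangent on $Z'$ too. The new function is at least the old one minus $\norm{y-p}^2$. After at most $M-1$ corrections we obtain the required function.
\end{proof}

\begin{corollary}\label{C:Test}
Let $p,v\in[-R_1,R_1]^n$ and $|\ell|\le R_1$, and let $W$ be a $1$-Lipschitz field on $\rr^n$. There is a function $\phi$ on $\rr^n$ satisfying \eqref{Test} and
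\begin{equation}\label{TestF}
|\act{\nabla\phi(x)-W(x),g-v}|\le C|F_v(x)-\ell|\qquad\text{for all }(x,g)\in\cG.
\end{equation}
The constant does not depend on $p$, $v$, $\ell$ or $W$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:Test} in a large ball of $\rr^{n+1}$, with base point $(p,0)$ and field $\hat W(x,r)=(W(x),0)$. The sets are the part of $\rr^n\times\{0\}$ in the ball and the graphs of $F_v-\ell$ over the members of $\cS$. Call the resulting function $\hat\phi$, and put $\phi=\hat\phi(\cdot,0)$ and $U=\nabla\hat\phi-\hat W$. Tangency to the hyperplane gives $U(x,0)=(\nabla\phi(x)-W(x),0)$. Tangency to the graph gives $U(x,F_v(x)-\ell)\perp(g-v,-1)$. Since $U$ is $C$-Lipschitz, \eqref{TestF} follows.
\end{proof}

\subsection{Fields Transversal to the Level Sets}

\begin{proposition}\label{P:Fields}
\begin{itemize}
\item[(i)] There is $C$ such that, for all $v,p\in\rr^n$, every interval $I$ of length $h>0$ contains a level $\ell$ for which some $C$-Lipschitz field $V$ on $\rr^n$ satisfies
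\[
\norm{V(x)}\le C\norm{x-p},\qquad|\act{V(x),g-v}-h|\le C|F_v(x)-\ell|\qquad\text{on }\cG.
\]
\item[(ii)] For each $\ell_0\in\rr$ there are $c,C,\theta>0$ such that, whenever $0<h=|\ell-\ell_0|<c$, some $C$-Lipschitz field $V$ on $\rr^n$ satisfies
\[
\norm{V(x)}\le h^\theta,\qquad|\act{V(x),g}-h|\le C|F(x)-\ell|\qquad\text{on }\cG.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=2^n$ and $z=(z_1,\dots,z_N)\in X^N$. Given $v$, $p$ and a level $\ell$, call $\dot z=(\dot z_1,\dots,\dot z_N)$ a \emph{$K$-velocity} at $z$ if, for all $i$ and $j$,
\begin{gather*}
\dot z_i\in T_{z_i},\qquad\norm{\dot z_i-\dot z_j}\le K\norm{z_i-z_j},\qquad\norm{\dot z_i}\le K\norm{z_i-p},\\
|\act{\nabla_{\cS}F(z_i)-v,\dot z_i}-1|\le K|F_v(z_i)-\ell|.
\end{gather*}
Consider a definable family of curves $\ell\mapsto z(\ell)\in X^N$ whose parameters include $v$ and $p$. Away from finitely many levels, each $z_i(\ell)$ is $C^1$ and stays locally in one member of $\cS$. Apply Lemma~\ref{L:OneVar} to the coordinates of $z_i-z_j$ and $z_i-p$, and to $F_v(z_i(\ell))-\ell$. This gives a constant $C_0$, the same for the whole family, with the following property.
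\begin{quote}
$(*)$ Every bounded interval $I$ of positive length in the domain of a curve contains a level at which $z'(\ell)$ is a $(C_0/|I|)$-velocity.
\end{quote}

(i) For each $(v,p,K)$ consider the levels $\ell$ for which some $z$ has no $K$-velocity, and choose such a $z$ definably in $(v,p,K,\ell)$. By $(*)$, when $K=C_0/h$ these levels cannot fill $I$. Hence for some $\ell\in I$ every $z$ has a $(C_0/h)$-velocity $\dot z$. Then $h\dot z$ is a $C_0$-Lipschitz selection, over $\{z_1,\dots,z_N\}$, of
\[
\Gamma(x)=\big\{e\in T_x:\ \norm e\le C_0\norm{x-p},\ |\act{\nabla_{\cS}F(x)-v,e}-h|\le C_0|F_v(x)-\ell|\big\}.
\]
Proposition~\ref{P:FS} gives a Lipschitz selection on $X$, and Kirszbraun's theorem extends it to $\rr^n$. For $e\in T_x$ and $g\in\partial_{\cS}F(x)$ we have $\act{e,g}=\act{e,\nabla_{\cS}F(x)}$, so (i) follows.

(ii) Take $v=p=0$ and $\ell=\ell_0+h$. The other side of $\ell_0$ is treated in the same way. Let $\mu_K(z,h)$ be the infimum of $h\norm{\dot z}$ over all $(K/h)$-velocities at $z$, truncated at $1$, and put $\mu_K(h)=\sup_z\mu_K(z,h)$. Choose $z_K(h)$ definably in $(K,h)$ with $\mu_K(z_K(h),h)\ge\mu_K(h)/2$.

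Let $C_0$ be the constant of $(*)$ for this family, and fix $K=2C_0$. Applying $(*)$ to intervals $(h_1,2h_1)$, we find arbitrarily small $h$ at which $z_K'(h)$ is a $(K/h)$-velocity. There $\mu_K(h)\le2h\norm{z_K'(h)}$. The right side tends to $0$ with $h$, because $z_K$ is a bounded definable curve. By monotonicity and polynomial boundedness, $\mu_K(h)<h^\theta$ for some $\theta>0$ and all small $h$. We conclude as in (i), now requiring $\norm e\le h^\theta$ in the definition of $\Gamma$.
\end{proof}

Finitely many of the intervals $(\ell_0-c,\ell_0+c)$ in (ii) cover $F(X)$. Let $\cL$ be the set of their centers. We take each $c\le1$, and use common constants $C$ and $\theta$.

We next fix a small deterministic supply of fields, to which a union bound can be applied. For an index $a$, let $\Lambda_a$ be the set of multiples of $2^{-\lfloor\log_2a\rfloor}$ in $[-R_1,R_1]$. Its mesh is at most $\sigma_a$. Choose once and for all one field for each set of data in Proposition~\ref{P:Fields}. Let $\cV_a$ consist of
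\begin{itemize}
\item the fields of (i) for which $v,p\in\Lambda_a^n$ and $I$ has its endpoints in $\Lambda_a$;
\item the fields of (ii) for which $\ell_0\in\cL$ and $\ell\in\Lambda_a$.
\end{itemize}
The sets $\cV_a$ increase with $a$ and have at most $a^C$ elements. Let $\cW_a$ be the set of linear combinations of at most $n$ members of $\cV_a$, and put $\norm W_*=\max\{\Lip W,\norm{W(0)}\}$.

\subsection{The Basic Estimate}

\begin{proposition}\label{P:Basic}
Outside a null set, the following holds for all large $a$, all $k>a$, all $\norm v\le2R\sqrt n$ and all $W\in\cW_a$. Put
\[
t=\sum_{j=a}^{k-1}s_j,\quad\omega=\max_{a\le j<k}|F_v(x^j)-F_v(x^a)|,\quad E=t(\omega+\sigma_a)+\norm v^2t^2,\quad w=W(x^a).
\]
Then
\begin{gather}
D:=\max_{a\le j\le k}\norm{x^j-x^a}\le C\sqrt E,\label{B1}\\
\act{w,x^k-x^a+tv}+\sum_{j=a}^{k-1}s_j\act{W(x^j),g^j-v}\le C\big(\norm W_*E+\norm w\sqrt{\sigma_at}\big).\label{B2}
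\end{gather}
\end{proposition}

\begin{proof}
By homogeneity we may assume $\norm W_*\le1$. Put $\delta=a^{-\gamma}$. Choose $\delta$-nets in $B_R$, in the ball $\norm v\le2R\sqrt n$, in $[-R_1,R_1]$, and, for the uniform norm on $B_R$, in $\{W\in\cW_a:\norm W_*\le1\}$. The last set is a union of at most $a^C$ bounded subsets of spaces of dimension at most $n$. So all four nets can be chosen with at most $a^C$ elements. For each quadruple of net points take a function from Corollary~\ref{C:Test}. This yields a deterministic family $\Phi_a$ of at most $a^C$ functions, whose gradients are bounded on $B_R$ by some $C_0\ge1$.

We first control the noise. Let $\phi\in\Phi_a$, and let $r\in[\delta,2C_0]$ and $q\in[s_a^2,2\sum_js_j^2]$ be powers of two. Consider the martingale
\[
M_k=\sum_{j=a}^{k-1}s_j\act{\nabla\phi(u^j),\zeta^j}\,\mathbf 1\{\norm{\nabla\phi(u^j)}\le r\}.
\]
By the maximal Azuma--Hoeffding inequality, the probability that $|M_k|>\lambda r\sqrt q$ for some $k$ with $\sum_{j=a}^{k-1}s_j^2\le q$ is at most $2e^{-\lambda^2/(2R^2)}$. Take for $\lambda$ a large multiple of $\sqrt{\log a}$, sum over $\phi$, $r$, $q$ and $a$, and use the Borel--Cantelli lemma. Since $\sum_{j=a}^{k-1}s_j^2\le C\delta t$, we obtain, for all large $a$, all $k>a$ and all $\phi\in\Phi_a$,
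\begin{equation}\label{Noise}
\Big|\sum_{j=a}^{k-1}s_j\act{\nabla\phi(u^j),\zeta^j}\Big|\le C\Big(\delta+\max_{a\le j<k}\norm{\nabla\phi(u^j)}\Big)\sqrt{\sigma_at}.
\end{equation}

Now let $\phi\in\Phi_a$ correspond to net points within $\delta$ of $x^a$, $v$, $F_v(x^a)$ and $W$. By \eqref{Test}, $\norm{\nabla\phi(y)-w}\le C(\norm{y-x^a}+\delta)$. By \eqref{Test} and (C2),
\[
\phi(u^k)-\phi(u^a)\ge\act{w,x^k-x^a}+\norm{x^k-x^a}^2-C\delta(\norm w+D+\delta).
\]
For $a\le j<k$, conditions (C2) and (C3) give
\begin{equation}\label{Taylor}
\big|\phi(u^{j+1})-\phi(u^j)+s_j\act{\nabla\phi(x^j),g^j}+s_j\act{\nabla\phi(u^j),\zeta^j}\big|\le Cs_j^2.
\end{equation}
Writing $g^j=(g^j-v)+v$ and using \eqref{TestF}, we also have
\[
\act{\nabla\phi(x^j),g^j}\ge\act{W(x^j),g^j-v}+\act{w,v}-C(\omega+\norm vD+\delta).
\]
Sum over $j$ and use \eqref{Noise}. Since $t\ge s_a$, we have $\delta\le C\sqrt{\sigma_at}$, and therefore
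\begin{multline*}
\norm{x^k-x^a}^2+\act{w,x^k-x^a+tv}+\sum_{j=a}^{k-1}s_j\act{W(x^j),g^j-v}\\
\le C\big(E+D\sqrt E+\norm w\sqrt{\sigma_at}\big).
\end{multline*}
The right side is nondecreasing in $k$. Taking $W=0$ thus gives $D^2\le C(E+D\sqrt E)$, which implies \eqref{B1}. Substituting \eqref{B1} back gives \eqref{B2}.
\end{proof}

From now on we fix an outcome for which Proposition~\ref{P:Basic} holds.

\subsection{The Values Are Almost Monotone}

\begin{proposition}\label{P:Monotone}
For all large $a$ and all $k\ge a$, we have $F(x^k)\le F(x^a)+C\sigma_a$.
\end{proposition}

The idea is the following. If $F$ rises along the sequence, then it crosses a level that has a transversal field. By \eqref{B2} the sequence meanwhile moves against this field. Subtracting a linear function makes $F$ almost constant along the field, and the tilted function still rises. Each repetition uses up one dimension.

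Fix a large index $a_0$, and write $\sigma=\sigma_{a_0}$. For $\eps,h>0$ and $K\ge1$, an \emph{$(\eps,h,K)$-ascent of rank $j$} consists of
\begin{itemize}
\item indices $a_0\le a<b$ and a radius $\rho>0$,
\item orthonormal vectors $e_1,\dots,e_j$, and $v$ in their span with $|\act{v,e_i}|\le2R$,
\item fields $U_1,\dots,U_j$ lying in the span of $j$ members of $\cV_{a_0}$,
\end{itemize}
such that, for $a\le k\le b$ and $i\le j$,
\begin{gather}
F_v(x^b)-F_v(x^a)\ge h,\qquad\norm{x^k-x^a}\le\rho,\qquad\norm v\le Kh/\rho,\label{As1}\\
\Lip U_i\le K\eps/\rho,\qquad\norm{U_i(x^k)-e_i}\le K\eps,\qquad|\act{U_i(x^k),g^k-v}|\le K\eps h/\rho.\label{As2}
\end{gather}

\begin{lemma}\label{L:Ascent}
For each $K\ge1$ there are $K'\ge1$ and $\eps_0>0$, independent of $a_0$, with the following property. If $\eps\le\eps_0$, $\sigma\le\eps^2h$ and there is an $(\eps,h,K)$-ascent of rank $j$, then $j<n$ and there is an $(\eps,\eps h/4,K')$-ascent of rank $j+1$.
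\end{lemma}

\begin{proof}
Here the constants may depend on $K$ but not on $\eps$, which is taken small. Since $F_v$ is Lipschitz, $h\le C\rho$ and $|F_v(x^{k+1})-F_v(x^k)|\le C\sigma$.

\emph{Step 1: a transversal field.} Round $v$ and $x^a$ to $\Lambda_{a_0}^n$. In the middle third of $[F_v(x^a),F_v(x^a)+h]$, take an interval of length at least $h/4$ with endpoints in $\Lambda_{a_0}$. Proposition~\ref{P:Fields}(i) gives a level $\ell$ in this interval and a multiple $V$ of a member of $\cV_{a_0}$ such that $\Lip V\le C$ and, for $a\le k\le b$,
\[
\norm{V(x^k)}\le C\min\{\rho,1\},\qquad|\act{V(x^k),g^k-v}-h|\le C(|F_v(x^k)-\ell|+\sigma).
\]
Let $b_1\le b$ be the first index after $a$ with $F_v(x^{b_1})\ge\ell+\eps h$. Let $a'\ge a$ be the last index before $b_1$ with $F_v(x^{a'})\le\ell$. Then
\begin{equation}\label{Cross}
F_v(x^k)\ge F_v(x^{a'}),\qquad|F_v(x^k)-\ell|\le C\eps h\qquad(a'\le k\le b_1).
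\end{equation}

\emph{Step 2: a new direction.} By \eqref{As2}, the matrix $(\act{U_i(x^{a'}),e_l})_{i,l}$ is close to the identity. So there are numbers $\lambda_i$ with $|\lambda_i|\le C\norm{V(x^{a'})}$ such that, for $W=V-\sum_i\lambda_iU_i$, the vector $w=W(x^{a'})$ is orthogonal to $e_1,\dots,e_j$. In particular $w\perp v$. From \eqref{As2} and \eqref{Cross},
\begin{equation}\label{NewField}
\norm W_*\le C,\qquad\norm w\le C\rho,\qquad|\act{W(x^k),g^k-v}-h|\le C\eps h\quad(a'\le k\le b_1).
\end{equation}
Taking $k=a'$ gives $\act{w,g^{a'}}\ge h/2$, so $\norm w\ge h/(2R)>0$. Hence $j<n$, and $W\in\cW_{a_0}$. Put
\[
\kappa=\frac h{\norm w},\qquad e_{j+1}=\frac w{\norm w},\qquad U_{j+1}=\frac W{\norm w},\qquad v'=v+\kappa e_{j+1}.
\]
We record that $\kappa\le2R$, $h/\rho\le C\kappa$ and $\norm v\le C\kappa$.

\emph{Step 3: the new function rises.} Let $t_*=\eps h/\kappa^2$. As $t_*\ge\sigma/(4R^2\eps)$, we have $s_k\le t_*$ for $k\ge a_0$. Let $b'$ be the first index after $a'$ at which either $b'=b_1$ or $t:=\sum_{k=a'}^{b'-1}s_k\ge t_*$. Then $t\le2t_*$. Apply Proposition~\ref{P:Basic} from $a'$ to $b'$. By \eqref{Cross},
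\[
E\le C(\eps ht+\kappa^2t^2)\le C\eps ht\le C\eps^2\norm w^2,\qquad\sigma t\le2\eps^3\norm w^2.
\]
By \eqref{B1}, $\norm{x^k-x^{a'}}\le\rho':=C_1\eps\norm w$ for $a'\le k\le b'$, with a constant $C_1>0$. By \eqref{B2} and \eqref{NewField},
\[
\act{w,x^{b'}-x^{a'}}\le-\tfrac12ht+C\eps^{3/2}\norm w^2.
\]
Multiplying by $h/\norm w^2$, we get
\[
F_{v'}(x^{b'})-F_{v'}(x^{a'})\ge\big[F_v(x^{b'})-F_v(x^{a'})\big]+\tfrac12\kappa^2t-C\eps^{3/2}h.
\]
The bracket is nonnegative. If $b'=b_1$ it is at least $\eps h$, and otherwise $\kappa^2t\ge\eps h$. In both cases the left side is at least $h':=\eps h/4$.

\emph{Step 4: the remaining bounds.} We have $h'/\rho'=\kappa/(4C_1)$ and $\rho'\le\rho$. Since $\norm{v'}\le C\kappa$, the new data satisfy \eqref{As1}. The first two bounds of \eqref{As2} are inherited for $i\le j$. For $i=j+1$ they follow from $\Lip U_{j+1}\le C/\norm w$ and $U_{j+1}(x^{a'})=e_{j+1}$. Finally, for $a'\le k\le b'$ and $i\le j$,
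\[
|\act{U_i(x^k),g^k-v'}|\le K\eps h/\rho+\kappa\norm{U_i(x^k)-e_i}\le C\eps\kappa.
\]
For $i=j+1$, both $\act{U_{j+1}(x^k),g^k-v}$ and $\kappa\act{U_{j+1}(x^k),e_{j+1}}$ are within $C\eps\kappa$ of $\kappa$, so the same bound holds. This gives \eqref{As2} with a constant $K'$ that is independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Monotone}]
Put $K_0=1$ and $K_{j+1}=K_j'$. Choose $\eps\le1$ below the thresholds of Lemma~\ref{L:Ascent} for $K_0,\dots,K_n$. Suppose that
\[
F(x^b)-F(x^{a_0})\ge h:=\eps^{-2}(4/\eps)^n\sigma_{a_0}\quad\text{for some }b>a_0.
\]
This is an $(\eps,h,1)$-ascent of rank $0$, with $v=0$ and $\rho=2R$. Applying the lemma $n$ times produces an ascent of rank $n$. The lemma applies once more and gives $n<n$, a contradiction.
\end{proof}

\subsection{Convergence of the Iterates}

\begin{proof}[Proof of Theorem~\ref{T:Abstract}]
By Proposition~\ref{P:Monotone}, $F(x^k)$ has a limit $F^*$, and $r_k:=F(x^k)-F^*\ge-C\sigma_k$. Choose $\ell_0\in\cL$ whose interval $(\ell_0-c,\ell_0+c)$ contains $F^*$.

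\emph{Step 1: the time spent near a level.} There is $\eps\in(0,1)$ with the following property. Let $a$ be large, let $\ell\in\Lambda_a$, and let $0<h=|\ell-\ell_0|<c$. Then
\begin{equation}\label{Time}
\sigma_a\le\eps h\ \text{ and }\ \max_{a\le j<k}|F(x^j)-\ell|\le\eps h\quad\Longrightarrow\quad h\sum_{j=a}^{k-1}s_j\le Ch^{2\theta}.
\end{equation}
To see this, use Proposition~\ref{P:Basic} with $v=0$ and the field of Proposition~\ref{P:Fields}(ii). Here $E\le3\eps ht$ and $\norm w\le h^\theta$, so
\[
(1-C\eps)ht\le\norm wD+C\big(E+\norm w\sqrt{\sigma_at}\big)\le C(\norm w^2+E)\le Ch^{2\theta}+C\eps ht.
\]
For small $\eps$ this proves \eqref{Time}.

If $F^*\ne\ell_0$, then \eqref{Time} with a dyadic rational $\ell$ close to $F^*$ would give $\sum_js_j<\infty$. This contradicts \eqref{Steps}, so $F^*=\ell_0$.

\emph{Step 2: summability.} Let $\lambda=1+\eps/8$, and let $C_2$ be a large constant. For an integer $l$, let $A_l$ be the set of large indices $k$ such that
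\[
\lambda^{-l}\le r_k<\lambda^{-l+1}\quad\text{and}\quad C_2\sigma_k\le\lambda^{-l}.
\]
Suppose that $A_l$ is nonempty, and let $a=\min A_l$. If $k\in A_l$ and $a\le j\le k$, Proposition~\ref{P:Monotone} gives $r_k-C\sigma_a\le r_j\le r_a+C\sigma_a$. Hence $|r_j-\lambda^{-l}|\le(\eps/8+C/C_2)\lambda^{-l}$. For $C_2$ large, \eqref{Time} therefore applies with a level $\ell\in\Lambda_a$ within $\sigma_a$ of $F^*+\lambda^{-l}$. It yields
\[
\sum_{k\in A_l}s_kr_k\le C\lambda^{-2\theta l}.
\]
Only $l\ge0$ occur, and the large indices that belong to no $A_l$ satisfy $|r_k|\le C\sigma_k$. Since $\gamma>1/2$, we have $\sum_ks_k\sigma_k<\infty$. Consequently
\begin{equation}\label{Summable}
\sum_ks_k|F(x^k)-F^*|<\infty.
\end{equation}

\emph{Step 3: there is only one cluster point.} For each rational $p\in B_R$ and each level in $\cL$, fix a function $\phi$ from Corollary~\ref{C:Test} with $v=0$ and $W=0$. This is a countable deterministic family. By the $L^2$ martingale convergence theorem, outside a null set all the series
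\[
\sum_ks_k\act{\nabla\phi(u^k),\zeta^k}\,\mathbf 1\{u^k\in B_R\}
\]
converge, and so does $\sum_ks_k\zeta^k$. Now take the level $F^*$. By \eqref{Taylor}, \eqref{TestF} and \eqref{Summable}, the sequence $\phi(u^k)$ converges. If $x^*$ and $\bar x$ are cluster points of $x^k$, it follows from \eqref{Test} that
\[
\norm{\bar x-p}^2\le\phi(\bar x)=\phi(x^*)\le C\norm{x^*-p}^2.
\]
Letting $p\to x^*$ gives $\bar x=x^*$. Thus $x^k\to x^*$ and $F^*=F(x^*)$.

\emph{Step 4: the other assertions.} By (C3), the series $\sum_ks_kg^k$ converges. If $0$ were outside the convex hull of the compact set of cluster points of $g^k$, some vector $e$ would satisfy $\act{e,g^k}\ge1$ for large $k$. This is impossible because $\sum_ks_k=\infty$.

Finally, put $t_k=s_1+\dots+s_k$. By Proposition~\ref{P:Monotone},
\[
(t_k-t_a)r_k\le\sum_{j>a}s_j(|r_j|+C\sigma_j)\qquad(k>a).
\]
The right side tends to $0$ as $a\to\infty$, so $\limsup_kt_kr_k\le0$. Also $t_kr_k\ge-Ct_k\sigma_k\to0$. This proves \eqref{Rates}.
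\end{proof}

We return to problem \eqref{Model}.

\begin{theorem}[Convergence of stochastic iPALM]\label{T:iPALM}
Suppose that Assumptions~\ref{A} and~\ref{B} hold. Almost surely on the event that it is bounded, the sequence generated by stochastic iPALM converges to a point $x^*$ with $0\in\conv\partial F(x^*)$, and \eqref{Rates} holds.
\end{theorem}

When the $f_i$ are convex or weakly convex, $\partial F(x^*)$ is convex, and the conclusion reads $0\in\partial F(x^*)$.

\begin{proof}
It suffices to work on the event that all $x^k$ and $z^{k,i}$ lie inside a fixed ball. Let $X$ be the intersection of $\dom F$ with the closure of that ball, and take any partition $\cS$ as in Section~\ref{Sec:Prelim}. Let $\cF_k$ describe the history before iteration $k$. In applying Theorem~\ref{T:Abstract}, we replace $\zeta_i^k$ by $0$ whenever $z^{k,i}$ is outside the ball. This changes nothing on our event, and makes $\zeta^k=(\zeta_1^k,\dots,\zeta_m^k)$ bounded with $\mathbb E[\zeta^k\mid\cF_k]=0$.

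Put $\Delta^k=x^k-x^{k-1}$ and $q_i^k=\alpha_i\Delta_i^k-(\nabla_{x_i}H(z^{k,i})+\zeta_i^k)/\tau_i^k$. For $k\ge2$, compare $x_i^{k+1}$ with $x_i^k$ in the proximal problem. The Lipschitz continuity of $f_i$ gives
\[
\norm{\Delta_i^{k+1}}^2\le2\act{q_i^k,\Delta_i^{k+1}}+Cs_k\norm{\Delta_i^{k+1}},
\]
so $\norm{\Delta_i^{k+1}}\le2\alpha_i\norm{\Delta_i^k}+Cs_k$. If $\dom f_i$ is convex, compare instead with $x_i^{k+1}-\lambda\Delta_i^{k+1}$ and let $\lambda\downarrow0$. This removes the factor $2$. In both cases the recursion is a contraction, and $\Delta^k=O(s_k)$ by \eqref{Steps}.

By the optimality condition, $\eta_i^k=\tau_i^k(q_i^k-\Delta_i^{k+1})$ is a Fr\'echet subgradient of $f_i$ at $x_i^{k+1}$, and we have just shown that it is bounded. Hence $g^k=\nabla H(x^{k+1})+\eta^k$ is bounded and belongs to $\partial_{\cS}F(x^{k+1})$. Set
\[
u_i^k=\frac{x_i^k-\alpha_ix_i^{k-1}}{1-\alpha_i}.
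\]
Then $u^k-x^{k+1}=O(s_k)$. Since $z^{k,i}-x^{k+1}=O(s_k)$ as well,
\[
u_i^{k+1}-u_i^k=\frac{\Delta_i^{k+1}-\alpha_i\Delta_i^k}{1-\alpha_i}=-\frac{s_k}{c_i(1-\alpha_i)}(g_i^k+\zeta_i^k)+O(s_k^2).
\]
Multiply the $i$-th block of variables by $\sqrt{c_i(1-\alpha_i)}$, and divide $g_i^k$ and $\zeta_i^k$ by the same number. In the new variables the sequence $(x^{k+1})$ satisfies (C1)--(C3), and Theorem~\ref{T:Abstract} applies. Since $F(x^k)\to F(x^*)$, the cluster points of $g^k$ lie in $\partial F(x^*)$.
\end{proof}

\begin{remark}[The range of $\gamma$ is optimal]
Take $n=1$, no inertia, $c_1=1$, and let $f_1$ be the indicator function of $[-1,1]$. Let $H=0$, let the $\zeta^k$ be independent random signs, and let $\gamma\le1/2$. If the iterates converged, at most one endpoint would be active from some index on. The partial sums of $\sum_ks_k\zeta^k$ would then be bounded on one side. This has probability zero, because $\sum_ks_k^2=\infty$. If instead $\gamma>1$, the steps are summable. With no noise and $H$ linear with a small slope, the iterates started at $0$ then converge to a point that is not critical.
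\end{remark}

\section{Further Applications}\label{Sec:Appl}

\subsection{Stochastic Subgradient Methods}

With one block, $H$ need not be smooth. Consider
\begin{equation}\label{SSM}
x^{k+1}\in\prox^f_{1/s_k}\big(x^k+\alpha(x^k-x^{k-1})-s_k(h^k+\zeta^k)\big),\qquad h^k\in\partial_CH(x^k).
\end{equation}
For $f=0$ this is the stochastic subgradient method with heavy ball momentum $\alpha$.

\begin{theorem}\label{T:Subgradient}
Let $H$ be locally Lipschitz, let $f$ satisfy Assumption~\ref{A}(i), and let both be locally definable. Suppose that Assumption~\ref{B} holds with $m=1$ and $z^{k,1}=x^k$. Unless $f=0$, suppose also that $s_{k-1}-s_k=O(s_k^2)$, as is the case for $s_k=ck^{-\gamma}$. Almost surely on the event that it is bounded, the sequence \eqref{SSM} converges to a point $x^*$ with
\[
0\in\partial_CH(x^*)+\conv\partial f(x^*),
\]
and \eqref{Rates} holds for $F=H+f$.
\end{theorem}

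\begin{proof}
Localize as in the previous proof. The same argument gives $\Delta^k=O(s_k)$, and bounded Fr\'echet subgradients $\eta^k$ of $f$ at $x^{k+1}$ such that
\[
\Delta^{k+1}=\alpha\Delta^k-s_k(h^k+\zeta^k+\eta^k).
\]
By the projection formula of \cite{BDLS}, a closed ball has a finite definable $C^1$ stratification such that every element of $\partial_CH(x)$ projects, on the tangent space at $x$, to the gradient of $H$ along the stratum. This property is preserved by refinement. So we can choose $\cS$ such that $g^k:=h^k+\eta^{k-1}\in\partial_{\cS}F(x^k)$. Put
\[
u^k=\frac{x^k-\alpha x^{k-1}+s_{k-1}\eta^{k-1}}{1-\alpha}.
\]
This sequence is adapted, $u^k-x^k=O(s_k)$, and
\[
(1-\alpha)(u^{k+1}-u^k)=-s_k(g^k+\zeta^k)+(s_k-s_{k-1})\eta^{k-1}.
\]
Apply Theorem~\ref{T:Abstract} with the step-sizes $s_k/(1-\alpha)$. The cluster points of $g^k$ lie in $\partial_CH(x^*)+\partial f(x^*)$.
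\end{proof}

\begin{remark}
Locally bounded definable conservative fields also satisfy the projection formula \cite{BP}. So the theorem remains true with the convex hull of such a field in place of $\partial_CH$. This covers mini-batch backpropagation for ReLU networks with the squared or the logistic loss.
\end{remark}

\subsection{Critical Step-Sizes and Alternating Projections}

Let $H=\frac12\norm{x_1-x_2}^2$, and let $f_1$ and $f_2$ be the indicator functions of closed sets $A,B\subset\rr^d$. The dynamic rule of \cite{PS} takes $\alpha_i^k=\beta_i^k=(k-1)/(k+2)$ and sets $\tau_i^k$ equal to the partial Lipschitz modulus, which here is $1$. The inertial terms then cancel, and we are left with
\begin{equation}\label{AP}
x^0\in A,\qquad x^{2k+1}\in P_B(x^{2k}),\qquad x^{2k+2}\in P_A(x^{2k+1}),
\end{equation}
where $P_A$ and $P_B$ are the nearest point maps. We first extend the inequality of \cite{KKM2} from subspaces to definable sets.

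\begin{proposition}\label{P:Proj}
Given finitely many closed, locally definable sets and a closed ball $Q$, there is $C$ with the following property. If $x^a,\dots,x^k\in Q$ and each $x^{j+1}$ is a projection of $x^j$ onto one of the sets, then
\[
\norm{x^k-x^a}^2\le C\sum_{j=a}^{k-1}\norm{x^{j+1}-x^j}^2.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:Test} to the parts of the sets in $Q$, with $p=x^a$ and $W=0$. The vector $x^j-x^{j+1}$ is normal at $x^{j+1}$ to every manifold through that point in the corresponding set. It is therefore orthogonal to $\nabla\phi(x^{j+1})$, and $\phi(x^{j+1})\le\phi(x^j)+C\norm{x^{j+1}-x^j}^2$. Sum over $j$ and use \eqref{Test}.
\end{proof}

\begin{theorem}\label{T:AP}
Let $A$ and $B$ be closed and locally definable, and let $\bar x\in A\cap B$. Every sequence \eqref{AP} that comes sufficiently close to $\bar x$ converges to a point of $A\cap B$. In particular, every such sequence with a cluster point in $A\cap B$ converges.
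\end{theorem}

\begin{proof}
Let $F=H+f_1+f_2$ be as above. By the KL inequality \cite{BDLS} and polynomial boundedness, there are $r,c>0$ and $\theta\in(1/2,1)$ such that
\[
\dist(0,\partial F(y,y'))\ge cF(y,y')^\theta\qquad(y\in A\cap Q,\ y'\in B\cap Q),
\]
where $Q$ is the closed ball of radius $r$ about $\bar x$. By symmetry we may assume that $\norm{x^0-\bar x}\le\delta\le r/4$. The numbers $d_k=\norm{x^{k+1}-x^k}$ are nonincreasing, and $d_0\le\delta$.

We derive a decrease estimate of the kind used in \cite{DIL}. Suppose that $\norm{x^k-\bar x}\le r/2$ and, say, that $k$ is even. Let $y$ be a projection of $(x^k+x^{k+1})/2$ onto $A$. Then
\[
\norm{y-x^{k+1}}^2+\norm{y-x^k}^2\le d_k^2,\qquad d_{k+1}\le\norm{y-x^{k+1}}.
\]
The vector $x^k+x^{k+1}-2y$ is normal to $A$ at $y$, and $x^k-x^{k+1}$ is normal to $B$ at $x^{k+1}$. Hence $(x^k-y,x^k-y)\in\partial F(y,x^{k+1})$. So, for some $c'>0$,
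\[
d_k^2-d_{k+1}^2\ge\norm{y-x^k}^2\ge c'd_{k+1}^{4\theta}.
\]
As long as the iterates stay within $r/2$ of $\bar x$, at most $1+C\rho^{1-2\theta}$ of the numbers $d_k^2$ can thus lie in $(\rho/2,\rho]$. Summing over $\rho=2^{-l}\delta^2$, $l\ge0$, gives $\sum d_k^2\le C\delta^{4-4\theta}$ over these indices.

For small $\delta$, Proposition~\ref{P:Proj} now shows that there is no first iterate farther than $r/2$ from $\bar x$. Therefore $\sum_kd_k^2<\infty$. By Proposition~\ref{P:Proj} again, the sequence is Cauchy. Its limit lies in both closed sets.
\end{proof}

\section{Conclusion}

On semi-algebraic problems, convergence of the iterates does not require sufficient decrease. Test functions whose gradients are tangent to the strata take over the role that squared distances play in convex analysis. They give almost sure convergence of bounded stochastic iPALM and subgradient sequences, over the same range of step-size exponents as in the convex case. They also give local convergence of alternating projections without any regularity of the sets.

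Some cases remain outside our results. We have not treated unbounded noise, or functions $f_i$ that fail to be Lipschitz on their domains, such as the $\ell_0$ penalty (the $\ell_0$ constraint is covered). We have analyzed the dynamic rule of \cite{PS} only for feasibility problems.

\section*{Appendix A: Proof of Lemma \ref{L:OneVar}}

Include the endpoints of $I$ among the parameters and rescale, so that $I=(0,1)$. Let $E(t,C)$ be the set of points of $I$ near which $\varphi_t$ is $C^1$ and at which $\varphi_t\ne0$ and $|\varphi_t'|>C|\varphi_t|$. Up to finitely many points, this is the set where the inequality of the lemma fails. The sets $E(t,C)$ form a definable family, so each is a union of at most $M$ intervals, for some $M$.

Suppose that the lemma is false, and put $\delta'=\delta/(2M)$. Then for every $C>0$ there are $t$ and $b$ with $[b,b+\delta']\subset E(t,C)$. Choose $t$ and $b$ definably in $C$. On this interval the derivative of $\log|\varphi_t|$ has constant sign and absolute value larger than $C$. Therefore
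\[
\Big|\frac{\varphi_t(b+\delta')}{\varphi_t(b)}\Big|+\Big|\frac{\varphi_t(b)}{\varphi_t(b+\delta')}\Big|\ge e^{C\delta'}.
\]
The left side is a definable function of $C$. This contradicts polynomial boundedness.\qed

\end{document}
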